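\documentclass[a4paper]{report}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,tikz}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{observation}[thm]{Observation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{para}[thm]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defn}[1]{\emph{#1}}

\title{Isotopy of Manifold Diagrams\\ is Undecidable in Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no algorithm decides whether two $3$-dimensional manifold diagrams are isotopic.
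Equivalently, the word problem for free Gray categories is undecidable, and it is so already for one fixed finite computad with a single object.
This disproves a conjecture of Delpeuch and Vicary.
The dimension is optimal, since isotopy of planar string diagrams is decidable.
The proof builds a two-counter machine out of wires and sheets, in such a way that the isotopies of a diagram perform the computations of the machine.
All the diagrams involved are ambient isotopic as stratified spaces, so the undecidability is caused by the progressivity condition alone.
\end{abstract}

\tableofcontents

\chapter{Introduction}

A graphical calculus replaces a list of axioms by one geometric rule: two composites agree when their diagrams are isotopic.
String diagrams do this for $2$-categories~\cite{JS}, surface diagrams for Gray categories~\cite{BMS}, and manifold diagrams for higher categories in every dimension~\cite{DDtangles,Hei}.
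Manifold diagrams have finite combinatorial encodings, which underlie the proof assistant \textsc{homotopy.io}~\cite{hio}.
It is therefore natural to ask for an algorithm that decides whether two diagrams are isotopic.
It would settle every question of coherence mechanically, and would tell us when two proofs about a higher category are the same.

In dimension two there is such an algorithm, and it is fast~\cite{DVplanar}.
In dimension three the question is the word problem for free Gray categories, the semistrict form of tricategories~\cite{GPS}.
Delpeuch and Vicary showed that this problem is at least as hard as recognising the unknot, and conjectured that it is decidable~\cite{DVbraided}.
The conjecture has the weight of three-dimensional topology behind it.
Undecidability in topology usually comes from realising arbitrary finitely presented groups.
This is impossible for $3$-manifolds, and the equivalence problem for knots and links is decidable~\cite{Mat}.

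We show that the conjecture is false.
Our main result, Theorem~\ref{thm:main}, gives a finite computad with one object, and $3$-cells $A$, $T$, $B$, $E$ of the free Gray category on it, such that
\[
  \{\, n \geq 0 \mid A \circ T^n \circ B = E \,\}
  \quad\text{is not recursive.}
\]
Here $T$ is merely a braid of four wires.
It follows that there is no computable bound on the number of moves needed to relate two isotopic diagrams, and that some distinct $3$-cells cannot be told apart in any finite Gray category.

What separates diagrams from knots is progressivity.
The wires of a diagram must ascend, and its sheets must lie flat over the picture plane.
These conditions make an isotopy behave like the motion of a mechanism.
A strand that has only finitely many caps can be bent in only finitely many places at once, and a wire that joins several sheets transmits a left-to-right order from one sheet to another.
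We exploit this in a class of diagrams made of parallel sheets, described in~\S\ref{sec:layers}, and build three devices.

The first is the \emph{interlock} of~\S\ref{sec:interlock}.
It imposes any prescribed logical constraint on the heights of a set of vertices, and so provides finite control.
The second is the \emph{motor} of~\S\ref{sec:motor}.
It converts a cyclic pattern of heights into an orbit of one vertex around another, and the orbit twists two cables attached to these vertices.
The number of twists is an unbounded counter.
The third is a \emph{zero test}: a certain vertex can be lowered when the cables are untwisted, but not when they are twisted many times.
In~\S\ref{sec:reading} we use winding numbers to show that no isotopy can cheat the motor or the test by more than a bounded amount.

In Chapter~\ref{ch:word} we assemble these devices into a two-counter machine.
Two configurations of the machine are connected by a computation, run forwards or backwards, exactly when their diagrams are isotopic.
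Once wires are allowed to turn back freely, the interlock stops working and all of these diagrams become isotopic.

\section{Related Work}

Manifold diagrams in arbitrary dimension are due to Dorn and Douglas~\cite{DDtangles} and to Heidemann~\cite{Hei}, who defines their isotopies, describes them combinatorially and uses them to generate $(\infty,n)$-categories.
Framed stratified homeomorphism of tame stratifications is decidable~\cite{DDfct}.
That relation keeps the arrangement of all strata in projection fixed, whereas an isotopy may change it.
In dimension three the link between isotopy and the axioms of a Gray category was established by Barrett, Meusburger and Schaumann~\cite{BMS}.

The closest earlier work is~\cite{DVbraided}, whose reduction from unknot recognition is the strongest lower bound in dimension three that we know of.
It already uses that caps and cups, treated as free generators, cannot cancel.
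The corresponding difference between bridge positions and knots goes back to Birman~\cite{Bir}.
For strict higher categories the word problem of a free category is decidable in all dimensions, by a theorem of Makkai~\cite{Mak}.
Our result shows that weakening the interchange law destroys this at the first opportunity.
Rewriting methods for Gray categories are developed in~\cite{FM}.

The machine model and its arithmetic coding are Minsky's~\cite{Min}, and the argument that a deterministic machine may safely be run backwards is Post's~\cite{Post}.
Encoding logic in the configuration space of a mechanism is a familiar idea from reconfiguration problems, notably the constraint logic of Hearn and Demaine~\cite{HD}.

\chapter{Background}

This chapter fixes our conventions for diagrams and states the version of the halting problem that we use.
Its contents are known.

\section{Surface Diagrams and Gray Categories}

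\begin{para}
We work in a large box in $\R^3$ with coordinates $(x,y,z)$, called depth, width and height.
The \defn{picture} of a subset is its projection to the $(y,z)$-plane.
Larger $x$ is in front, larger $y$ is to the right, and larger $z$ is above.
A $3$-dimensional manifold diagram, or \defn{diagram} for short, is a labelled piecewise linear stratification of the box into regions, sheets, wires and vertices~\cite{BMS,Hei}.
It is \defn{progressive}: the height is injective on every wire, and the projection to the picture plane is a local homeomorphism on every sheet.
Wires meet the boundary only at the top and bottom.
An \defn{isotopy} is a deformation through diagrams, relative to the boundary, which preserves the local form of the picture around each vertex.
Only progressivity will be used to obstruct isotopies.
The isotopies that we construct keep the left-to-right order of the wires at every vertex.
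\end{para}

\begin{para}
A \defn{computad} $\Sigma$ for Gray categories lists generating cells in dimensions $0$ to $3$, with their sources and targets.
A $3$-cell of the free Gray category $F\Sigma$ is represented by a sequence of steps, each of which is a whiskered generator, interchanger or inverse interchanger.
Two sequences represent the same $3$-cell when they are related by the following \defn{moves}; see~\cite{FM}.
\begin{enumerate}
\item Consecutive steps that act on disjoint parts of a $2$-cell are exchanged.
\item An interchanger is cancelled against its inverse.
\item A generator or an interchanger is pulled past a wire by naturality of the interchanger.
\end{enumerate}
\end{para}

\begin{para}\label{para:calculus}
A diagram in general position whose strata are labelled in $\Sigma$ is read from bottom to top as such a sequence.
Its vertices give the generators, and the crossings in its picture give the interchangers.
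\emph{Two such diagrams with the same boundary represent the same $3$-cell of $F\Sigma$ if and only if they are isotopic.}
Invariance under isotopy is proved in~\cite[\S 2]{BMS}.
Conversely each move is realised by an isotopy: two events exchange heights, two crossings cancel, or a wire passes across a vertex or a crossing.
\end{para}

\section{Counter Graphs}

\begin{definition}
A \defn{counter graph} is a finite directed graph $\Gamma$ in which each edge has a label in $\Z^2$ and each vertex \defn{tests} a subset of $\{1,2\}$.
A \defn{configuration} is a pair $(q,n)$ of a vertex $q$ and a vector $n\in\Z^2$ such that $n_i=0$ whenever $q$ tests $i$.
We write $\sim$ for the equivalence relation on configurations generated by $(q,n)\sim(q',n+v)$ for the edges $q\to q'$ with label $v$.
\end{definition}

\begin{proposition}\label{prop:halting}
There is a counter graph with vertices $q_{\mathrm{in}}$ and $q_{\mathrm{halt}}$, both testing $\{2\}$, such that the set of $N\geq 0$ with
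$(q_{\mathrm{in}},(N,0))\sim(q_{\mathrm{halt}},(1,0))$
is not recursive.
\end{proposition}

\begin{proof}
By~\cite[Chapter 14]{Min} there is a deterministic program with two registers for which it is undecidable whether it halts on given initial contents.
Each instruction either increments a register, or decrements it and branches when it is zero.
We may assume that the program empties both registers before it reaches its halting state $q_{\mathrm{halt}}$.
Let $Q$ be its set of states and $q_{\mathrm{in}}$ the initial one, and code the register contents $(k,l)$ by $2^k3^l$.

For the register with prime $\pi$, an increment acts by $m\mapsto\pi m$ and a decrement by $\pi m\mapsto m$.
The zero branch acts by $\pi m+c\mapsto \pi m+c$ for $0<c<\pi$.
The program thus defines a partial function $g$ on $Q\times\Z$ which is the union of finitely many rules
\[
  (q,\,um+c)\longmapsto(q',\,u'm+c') \qquad (m\in\Z)
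\]
with $u,u'>0$.
Take the elements of $Q$ as vertices testing $\{2\}$.
For each rule add a path
\[
  q \xrightarrow{(-c,0)} w_1 \xrightarrow{(0,0)} w_2 \xrightarrow{(0,0)} w_3 \xrightarrow{(c',0)} q'
\]
in which $w_2$ tests $\{1\}$ and $w_1,w_3$ test nothing.
Add a loop labelled $(-u,1)$ at $w_1$ and a loop labelled $(u',-1)$ at $w_3$.

The first loop preserves $n_1+un_2$ and the second preserves $n_1+u'n_2$.
So the path joins $(q,(um+c,0))$ to $(q',(u'm+c',0))$ by way of $(w_2,(0,m))$, and joins no other distinct configurations over $Q$.
The relation $\sim$ therefore restricts on $Q\times\Z$ to the equivalence relation generated by $\xi\sim g(\xi)$.
As $g$ is undefined at $h=(q_{\mathrm{halt}},1)$, the forward orbit of $\xi$ contains $h$ if and only if that of $g(\xi)$ does.
Hence $\xi\sim h$ exactly when the orbit of $\xi$ reaches $h$, and for $\xi=(q_{\mathrm{in}},2^k3^l)$ this says that the program halts.
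\end{proof}

\chapter{Mechanisms}

In~\S\ref{sec:layers} we introduce the diagrams in which our devices live.
Interlocks are constructed in~\S\ref{sec:interlock} and motors in~\S\ref{sec:motor}.
For each device we need two statements: that the intended motions exist, and that every isotopy obeys the intended constraint.
For motors the second statement is the subject of~\S\ref{sec:reading}.

\section{Layered Diagrams}\label{sec:layers}

\begin{definition}
A diagram is \defn{layered} if its sheets fit together into the graphs of functions $g_1\geq\dots\geq g_L$ on the picture plane, called the \defn{layers}, such that
\begin{enumerate}
\item two layers meet only in wires and vertices, and
\item every wire and every vertex lies on some layer or in the \defn{front room} $\{x>g_1\}$.
\end{enumerate}
A wire or vertex outside the front room lies on a \defn{run} of consecutive layers, which it pinches together.
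A vertex of this kind is a \defn{pin}.
\end{definition}

\begin{observation}\label{obs:draw}
To specify a layered diagram it suffices to draw the pictures of its pins and of the wires on its layers, to give their runs, and to draw the contents of the front room in the half-space $x>0$.
The run of a wire must be contained in the runs of its endpoints.
Objects that share a layer must have disjoint pictures, apart from common endpoints, while objects with disjoint runs may cross freely.
Given these data we put $g_1=0$, and choose $g_i-g_{i+1}\geq0$ to vanish exactly on the pictures of the objects lying on both layer $i$ and layer $i+1$.
This can be done in families, so a motion of the data gives an isotopy.
\end{observation}

\begin{observation}\label{obs:invariant}
A diagram isotopic to a layered diagram is layered with the same runs, since its layers remain graphs over the picture plane.
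On each layer an isotopy thus induces a planar isotopy through pictures with ascending wires.
In particular it preserves on which side of a curve on that layer another object lies.
After the shear $x\mapsto x-g_1(y,z)$ we may always assume that $g_1=0$.
\end{observation}

\begin{para}\label{para:zigzag}
A \defn{strand} is a curve made of wires joined at vertices.
A \defn{cap} of a strand is a vertex at which its height has a local maximum, and a \defn{cup} is one with a local minimum.
A strand without caps and cups is \defn{ascending}.
Since wires are progressive, an isotopy never creates or destroys caps and cups.

A \defn{zigzag} in a strand on one layer is a cap followed by a cup, both traversed from left to right.
A small zigzag can slide along an ascending stretch of the strand.
It can also get past a large zigzag by exchanging roles with it.
To see this, slide the small zigzag up to the large cap, so that two caps stand side by side with a cup between them.
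This cup and the second cap now form a small fold in the descending stretch.
Slide the fold down to the large cup, where it leaves as a small zigzag on the far side.
The whole motion takes place in a thin neighbourhood of the strand.
\end{para}

\section{Interlocks}\label{sec:interlock}

\begin{definition}
A \defn{frame} consists of horizontal bands in the picture plane, called \defn{storeys} and separated by gaps, together with finitely many pins called \defn{sliders} and \defn{posts}.
Each storey is divided into vertical \defn{lanes}.
A slider $x$ occupies a lane by itself.
The lane to its left holds a post $x^+$, and the lane to its right a post $x^-$ with $z(x^-)<z(x^+)$.
Further lanes may hold further posts, and all posts have different heights.

The slider is \defn{high} if $z(x)>z(x^+)$ and \defn{low} if $z(x)<z(x^-)$.
A \defn{clause} is a non-empty list of statements of the form ``$x$ is high'' or ``$x$ is low'', about sliders in different storeys.
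It \defn{holds} if at least one of its statements is true.
\end{definition}

In our drawings the posts stay fixed, and the sliders move in their lanes while keeping clear of a margin at the top and bottom of the storey.
A general isotopy need not respect lanes or storeys, but the words high and low keep their meaning.

\begin{construction}\label{con:interlock}
Given a frame and a finite set of clauses, the \defn{interlock} has two consecutive layers for each clause and one last layer behind them.
Sliders lie on all of the clause layers.
Posts lie on these and on the last layer.
The last layer carries an ascending strand through all the posts, which fixes the order of their heights.

Consider a clause with $m$ statements, numbered from the lowest storey upwards.
If statement $i$ is ``$x$ is high'' put $(v_i,u_i)=(x^+,x)$, and if it is ``$x$ is low'' put $(v_i,u_i)=(x,x^-)$.
In both cases $v_i$ is in the lane to the left of $u_i$, and
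\[
  \text{statement $i$ is true}\iff z(v_i)<z(u_i).
\]
We draw the following on the two layers of the clause; see Figure~\ref{fig:clause}.
\begin{enumerate}
\item On both layers, a pin $s_i$ at the bottom of the lane of $v_i$ with a wire $S_i$ from $s_i$ up to $v_i$.
Also on both layers, a pin $t_i$ at the top of the lane of $u_i$ with a wire $T_i$ from $u_i$ up to $t_i$.
\item On the second layer, an ascending strand through $s_1,t_1,s_2,t_2,\dots,s_m,t_m$, called the \defn{guide}.
It has each $S_i$ on its left and each $T_i$ on its right.
\item On the first layer, two disjoint ascending strands.
The \defn{left bank} passes through $t_1,\dots,t_m$ and the \defn{right bank} through $s_1,\dots,s_m$.
All $S_i$ and $T_i$ lie between the banks.
\item On the first layer, a strand between the banks with exactly $m-1$ zigzags and no other caps or cups, called the \defn{cord}.
\end{enumerate}
The guide, banks and cord all run from the bottom of the diagram to the top.
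In the storey of statement $i$ they stay next to the lanes of $v_i$ and $u_i$.
They pass any other storey to the left of all its lanes, and move sideways in the gaps between storeys.

The cord has to pass to the left of $S_i$, over $v_i$, under $u_i$ and to the right of $T_i$.
With a zigzag whose cap and cup lie in the margins of the storey, it can do so for all heights of $v_i$ and $u_i$.
When statement $i$ is true it can also do so by ascending through the gap between $v_i$ and $u_i$.
For a true statement $j$, let $W_j$ be the cord that ascends in the storey of $j$ and has such a zigzag in each of the other $m-1$ storeys.
When all clauses hold, the \defn{standard drawing} uses $W_j$ for the first true statement of each clause.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8]
\foreach \dx/\zv/\zu in {0/1.2/2.8, 7/2.6/1.4}{
  \begin{scope}[shift={(\dx,0)}]
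    \draw[gray,thick] (-1.2,-0.6)--(-1.2,3.7)--(1.5,4)--(1.5,4.6);
    \draw[gray,thick] (0,-0.6)--(0,0)--(2.7,0.3)--(2.7,4.6);
    \draw[dashed] (0.4,-0.6)--(0,0)--(0.75,0.5)--(0.75,3.5)--(1.5,4)--(1.1,4.6);
    \draw[line width=2pt] (0,0)--(0,\zv) (1.5,\zu)--(1.5,4);
    \fill (0,0) circle (3pt) (0,\zv) circle (3pt) (1.5,\zu) circle (3pt) (1.5,4) circle (3pt);
    \node[left,inner sep=2pt] at (0,0) {\scriptsize $s_i$};
    \node[left,inner sep=2pt] at (0,\zv) {\scriptsize $v_i$};
    \node[right,inner sep=2pt] at (1.5,\zu) {\scriptsize $u_i$};
    \node[right,inner sep=2pt] at (1.5,4) {\scriptsize $t_i$};
  \end{scope}}
\draw[orange,very thick] (-0.6,-0.6)--(-0.6,1.5)--(2.1,2.5)--(2.1,4.6);
\draw[orange,very thick,shift={(7,0)}] (-0.6,-0.6)--(-0.6,2.7)--(0,3.3)--(0.5,2.7)--(1,1.3)--(1.5,0.8)--(2.1,1.3)--(2.1,4.6);
\end{tikzpicture}
\caption{One storey of a clause, with the statement true on the left and false on the right. The banks (grey) and the cord (orange) are on the first layer, the guide (dashed) is on the second, and $S_i$, $T_i$ (black) are on both.}
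\label{fig:clause}
\end{figure}

\begin{lemma}\label{lem:interlock-moves}
Suppose that the sliders move in their lanes so that every clause holds at all times.
Then the motion extends to an isotopy of the interlock, from the standard drawing for the initial heights to the standard drawing for the final heights.
\end{lemma}

\begin{proof}
Different clauses use different layers, so we treat them one at a time.
The wires $S_i$ and $T_i$ stretch with the sliders.
As long as statement $j$ remains true, the cord $W_j$ follows the motion by adjusting its passage between $v_j$ and $u_j$.
The sets of times at which the individual statements are true form an open cover.
It therefore suffices to deform $W_j$ into $W_k$ at a time when statements $j$ and $k$ are both true.
Shrink the zigzag in the storey of $k$, move it along the cord to the storey of $j$ as in~\ref{para:zigzag}, and enlarge it there.
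\end{proof}

\begin{lemma}\label{lem:interlock-holds}
In every diagram isotopic to one that contains the interlock, all clauses hold and the posts have their original order of heights.
\end{lemma}

\begin{proof}
The posts lie on an ascending strand, so their order is preserved.
Fix a clause.
Its guide is ascending, so the open intervals $I_i=(z(s_i),z(t_i))$ are non-empty and pairwise disjoint.
We claim that if statement $i$ is false, then the cord has a cap at a height in $I_i$.
As the cord has only $m-1$ caps, the lemma follows.

The cord runs from the bottom to the top, so it contains an arc $W$ from height $z(s_i)$ to height $z(t_i)$ whose interior has heights in $I_i$.
Suppose that $W$ contains no cap, so that it is ascending.
It starts to the left of $s_i$, because $s_i$ is on the right bank.
Hence it is to the left of $S_i$ at every height that they share.
Likewise it ends to the right of $t_i$, and so is to the right of $T_i$ at every height that they share.

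If statement $i$ is false then $z(u_i)\leq z(v_i)$.
We also have $z(u_i)<z(t_i)$ and $z(s_i)<z(v_i)$, so some $\ell\in I_i$ satisfies $z(u_i)\leq\ell\leq z(v_i)$.
At height $\ell$ the wire $T_i$, including its endpoints, is to the left of $W$, which is to the left of $S_i$.
But on the second layer $S_i$ is to the left of the guide, which is to the left of $T_i$.
This is a contradiction.
\end{proof}

\section{Motors}\label{sec:motor}

An interlock constrains only heights, and heights alone do not distinguish the two directions in which one pin can circle another.
The motor obtains this distinction from the left-to-right order on its layers.
It uses four layers, numbered $1$ to $4$, which are placed in front of the interlock.
We describe it in coordinates in which it occupies the part $|y|\leq5$ of a storey $|z|\leq6$.

\begin{construction}\label{con:motor}
A \defn{motor} has four sliders $b,a,d,c$ in the lanes $y=-4,-1,0,1$, and two further posts $o^-$ and $o^+$ at $(y,z)=(4,-1)$ and $(4,1)$.
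The posts $x^-$ of the four sliders have heights between $-2$ and $-1$, and their posts $x^+$ have heights between $1$ and $2$.
The pins $b$, $o^-$, $o^+$ are extended forwards to layer $1$, the pins $a$, $c$ to layer $2$, and the pin $d$ to layer $3$.
We call $d$ the \defn{driver}.
There are two more pins, the \defn{pivot} $p$ and the \defn{follower} $f$, both on layers $1$ to $3$.

For parameters $\beta\in[-4,4]$ and $\chi\in[-3,3]$, not both near $0$, we put
\[
  z(d)=\beta,\qquad z(a)=\chi-1,\qquad z(c)=\chi+1,
\]
and draw the following; see Figure~\ref{fig:motor}.
\begin{enumerate}
\item The \defn{lower bar} is a vertical wire from the bottom of the diagram to $a$, and the \defn{upper bar} is a vertical wire from $c$ to the top.
Both lie on layers $2$ to $4$.
\item The \defn{rail} is the vertical strand $y=0$ through $d$, on layer $4$.
It has the lower bar on its left and the upper bar on its right.
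\item Let $\sigma$ be the curve that ascends along $y=-2$ to $(-2,\chi-1)$, continues straight to $(2,\chi+1)$, and then ascends along $y=2$.
The \defn{slot} is a thin strip around $\sigma$, bounded by two wires on layer $2$ that run from the bottom to the top.
It has the lower bar on its right, and the upper bar and $b$ on its left.
\item The pivot is the point of $\sigma$ at height $0$.
Consider the path from $d$ along the rail to $(0,\chi)$ and then along $\sigma$ to $p$.
The follower is the point of this path at a fixed small arc length from $p$, so that it lies in the slot.
Let $J$ be the part of the path from $d$ to $f$.
\item The \defn{band} is a closed strand on layer $3$ which bounds a very thin disc around $J$.
The disc contains $d$ and $f$ but not $p$.
The band has six turning points, in the cyclic order of the outline of the letter H: an \defn{upper notch}, which is a cup between two caps, and a \defn{lower notch}, which is a cap between two cups.
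If $J$ is shaped like $\cup$, the upper notch separates its arms, and if it is shaped like $\cap$, the lower notch does.
Notches that are not needed are drawn very small.
\item The \defn{eye} is the region between two wires from $o^-$ to $o^+$ on layer $1$.
It contains the segment $|y|\leq\frac52$, $z=0$, and with it $p$ and $f$.
It does not reach the lane of $b$.
\end{enumerate}
In the front room each pin $e\in\{p,f\}$ has a \defn{leash} $\alpha_e$, which is a wire from $e$ to the top of the diagram.
It also has a \defn{tether} $\gamma_e$, which is a strand that descends from $e$ to a cup and then ascends to $b$.
For now $b$ has height $4$, the cup is very close to $e$, and the tether runs up along the left of the leash, so that the two form a thin \defn{cable}.
Both cables leave their pins in the direction $(x,y,z)=(1,0,1)$ and continue straight up to height $2$.
Between heights $2$ and $3$ they may wind around each other.
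Above height $3$ they are fixed and untwisted, and the tethers turn left towards $b$.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42]
\foreach \dx/\ch/\be/\py/\fz in {0/3/0/-2/0.5, 10.5/-3/4/2/-0.5, 21/-3/-4/2/-0.5}{
  \begin{scope}[shift={(\dx,0)}]
    \fill[gray!20] (4,-1)--(-3,-0.7)--(-3,0.7)--(4,1)--(4.4,0)--cycle;
    \draw[blue!20,line width=7pt] (-2,-5)--(-2,\ch-1)--(2,\ch+1)--(2,5);
    \draw[orange,line width=3pt,line cap=round,line join=round] (0,\be)--(0,\ch)--(\py,\ch-0.5*\py+\py)--(\py,\fz);
    \draw[dashed] (0,-5)--(0,5);
    \draw[line width=2pt] (-1,-5)--(-1,\ch-1) (1,\ch+1)--(1,5);
    \fill (0,\be) circle (5pt) (\py,0) circle (5pt) (\py,\fz) circle (5pt)
          (-1,\ch-1) circle (5pt) (1,\ch+1) circle (5pt) (4,1) circle (4pt) (4,-1) circle (4pt);
    \node[right,inner sep=2pt] at (0,\be) {\scriptsize $d$};
    \node at (1.35*\py,-0.3*\fz) {\scriptsize $p$};
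    \node at (1.35*\py,1.5*\fz) {\scriptsize $f$};
    \node at (-0.55,\ch-1.4) {\scriptsize $a$};
    \node at (0.55,\ch+1.4) {\scriptsize $c$};
  \end{scope}}
\end{tikzpicture}
\caption{The motor for $(\beta,\chi)=(0,3)$, $(4,-3)$ and $(-4,-3)$. Shown are the eye (grey, layer $1$), the slot (blue, layer $2$), the disc bounded by the band (orange, layer $3$), the rail (dashed, layer $4$) and the bars (black, layers $2$ to $4$).}
\label{fig:motor}
\end{figure}

\begin{definition}
The \defn{phase conditions} $P_j$ of a motor, for $j\in\Z/4$, are the statements
\[
  P_0:\ a\text{ is high},\qquad
  P_1:\ d\text{ is high},\qquad
  P_2:\ c\text{ is low},\qquad
  P_3:\ d\text{ is low}.
\]
\end{definition}

\begin{lemma}\label{lem:motor-moves}
There is a family of positions $M(s)$ of the motor, for $s\in\R$, which is an isotopy and has the following properties.
\begin{enumerate}
\item The condition $P_j$ holds in $M(s)$ whenever $j$ is an integer with $|s-j|\leq\frac12$.
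\item For $n\in\Z$, the position $M(4n)$ differs from $M(0)$ only by $n$ full twists of the cables between heights $2$ and $3$.
\item There is an isotopy from $M(0)$ to a position $M^\circ$ in which $b$ is low.
It moves $b$ along its lane and moves no other pin.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\beta,\chi)$ run with period $4$ around the boundary of $[-4,4]\times[-3,3]$.
For $s$ within $\frac12$ of $0,1,2,3$ it traverses the sides $\chi=3$, $\beta=4$, $\chi=-3$, $\beta=-4$ respectively, and at $s=0$ it is $(0,3)$.
This gives (1).
The pivot crosses the rail only when $\chi=0$, and then $\beta=\pm4$, so the drawing is defined throughout.
The arc $J$ varies continuously and avoids the bars and the pivot.

During one period $J$ passes through the shapes $\cap$, monotone, $\cup$, monotone, $\cap$, each change occurring when one of its ends passes $(0,\chi)$.
The band can follow.
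Indeed, when $J$ is monotone, the small upper notch and one of its neighbouring caps can slide from the top of the band down either side, and back.
We bring the notch to the place where a new arm is about to grow, and return it to the top after an arm has shrunk away.
The lower notch is treated in the same way.
After one period the band is back in its original position, as is everything else on the layers.

In the course of the period the vector $f-p$ turns once around the origin: it points up at $s=0$, and then left, up, right, down, left, down, right and up again, with the two crossings of the rail contributing half a turn each after cancellation.
More simply, $J$ avoids $p$, so $f-p$ turns as often as $d-p$, which is once.
We carry the lower ends of the cables along by translation.
If $f-p=(\eta,\zeta)$ in the picture plane, the cables at height $2$ differ by the horizontal vector $(x,y)=(-\zeta,\eta)$.
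So they too circle each other once, and we collect this twist between heights $2$ and $3$.
Taking the cables of $M(0)$ untwisted gives (2).

In $M(0)$ the follower is directly above the pivot, and its cable is the one nearer to layer $1$.
Apart from short pieces at their ends, we can press $\alpha_f$ and $\gamma_f$ into one plane $x=\text{const}$, and $\alpha_p$ and $\gamma_p$ into a parallel plane further in front.
Each tether then lies to the left of its leash, in a part of its plane that contains nothing else.
There we can pull the cups down and lower $b$ to height $-4$.
This gives (3).
\end{proof}

\section{Reading the Counter}\label{sec:reading}

We now consider an arbitrary isotopy of a layered diagram that contains a motor and its interlock.
By Lemma~\ref{lem:interlock-holds} a high slider of the motor is above $o^+$ and a low slider is below $o^-$.
The pins $p$ and $f$ stay in the eye, so their heights lie between those of $o^-$ and $o^+$.

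\begin{definition}
A \defn{schedule} for the isotopy is a subdivision of its time interval into consecutive closed intervals $\Lambda_0,\dots,\Lambda_m$, together with integers $j_0,\dots,j_m$.
We require that $|j_{i+1}-j_i|\leq1$ and that $P_{j_i}$ holds throughout $\Lambda_i$.
We say that the motor \defn{shows} $n$ if it is in position $M(4n)$, or if $n=0$ and it is in position $M^\circ$.
\end{definition}

\begin{proposition}\label{prop:motor-holds}
There is an absolute constant $K$ with the following property.
Suppose that the motor initially shows $n$, and that the isotopy has a schedule with $j_0=4n$.
\begin{enumerate}
\item If $b$ is low at some time in $\Lambda_i$, then $|j_i|<K$.
\item If the motor finally shows $n'$, then $|j_m-4n'|<K$.
\end{enumerate}
\end{proposition}

The proof follows one angle from the back of the motor to the front, and is completed after three lemmas.
We identify the picture plane with $\mathbb{C}$ via $y+iz$, and write $O(1)$ for a quantity bounded by an absolute constant.
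Since $d$, $f$ and $p$ share layer $3$, their pictures are distinct.
Let $\theta_d$ be the continuous argument of $d-p$ along the isotopy whose initial value is $2\pi n$.

\begin{lemma}\label{lem:driver}
Throughout $\Lambda_i$ we have $|\theta_d-j_i\pi/2|<\pi$.
\end{lemma}

\begin{proof}
Under $P_1$ the vector $d-p$ lies in the open upper half-plane, and under $P_3$ in the open lower half-plane.
Under $P_0$ the lower bar reaches the height of $p$.
At that height $p$ is to the left of the bar, by layer $2$, and the bar is to the left of the rail, by layer $4$.
As $d$ is on the rail, $d-p$ is not a negative real number.
In the same way the upper bar shows that under $P_2$ it is not a positive real number.

Let $U_j$ be the open interval centred at $j\pi/2$, with radius $\pi$ for even $j$ and radius $\pi/2$ for odd $j$.
We have shown that $P_j$ implies $\theta_d\in U_j+2\pi\Z$.
So if $\theta_d$ is in $U_{j_i}$ at the start of $\Lambda_i$, it remains there.
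Since $U_j\cap(U_{j\pm1}+2\pi\Z)\subseteq U_{j\pm1}$, it is then in $U_{j_{i+1}}$ at the start of $\Lambda_{i+1}$.
The claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:follower}
There is a continuous argument $\theta_f$ of $f-p$ along the isotopy with $\theta_f=\theta_d+O(1)$.
\end{lemma}

\begin{proof}
The closed disc bounded by the band contains $d$ and $f$ but not $p$.
So the argument of $w-p$ has a continuous branch for $w$ in this disc, which we normalise to be $\theta_d$ at $w=d$.
Let $\theta_f$ be its value at $f$.
The branch takes its extreme values on the band.
Each of the six wires of the band meets the horizontal line through $p$ at most once.
It therefore misses one of the two horizontal rays from $p$, and the argument varies along it by less than $2\pi$.
Hence $|\theta_f-\theta_d|<12\pi$.
\end{proof}

\begin{construction}
Let $\{e,e'\}=\{p,f\}$.
Normalise $g_1=0$, let $e$ be the point $(0,y_0,z_0)$, and write the leash $\alpha_e$ as $z\mapsto(\bar x(z),\bar y(z),z)$ for $z\geq z_0$.
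Here $\bar x(z)>0$ for $z>z_0$.
On the half-space $x\geq0$ define
\[
  w_e(x,y,z)=
  \begin{cases}
    (y-\bar y(z))+i\,(\bar x(z)-x) & \text{if } z\geq z_0,\\
    (y-y_0)+i\,(z-z_0-x) & \text{if } z\leq z_0.
  \end{cases}
\]
This function is continuous and vanishes exactly on $\alpha_e$ and its endpoint $e$.
Let $\tau_e\in\R$ be the total change of $\arg w_e$ along the other tether $\gamma_{e'}$, from $b$ to $e'$.
The number $\tau_e$ depends only on the diagram, and varies continuously under isotopy.
\end{construction}

\begin{lemma}\label{lem:twist}
Along any isotopy, the changes in $\tau_p$ and in $\tau_f$ both differ by $O(1)$ from the change in a continuous argument of $f-p$.
Moreover, whenever $b$ is low, we have $|\tau_p|\leq\pi$ or $|\tau_f|\leq\pi$.
\end{lemma}

\begin{proof}
The tether $\gamma_{e'}$ sweeps out a square on which $w_e$ does not vanish.
So the change in $\tau_e$ is the change in $\arg w_e(e')$ minus the change in $\arg w_e(b)$.

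At a point of layer $1$ the imaginary part of $w_e$ has the sign of $z-z_0$, and at height $z_0$ we have $w_e=y-y_0$.
Thus $w_e(e')$ is never a negative multiple of $e'-e$, and the changes in their arguments differ by less than $2\pi$.
The argument of $e'-e$ changes exactly as that of $f-p$ does.
Also $b$ is to the left of the slot while $e$ is inside it, so $w_e(b)$ is never a positive real number.
Its argument therefore changes by less than $2\pi$.
This proves the first claim.

Suppose that $b$ is low, and choose the names so that $z(e')\leq z(e)$.
The tether $\gamma_{e'}$ has no cap, so its height is greatest at one of its ends.
Both ends have height at most $z_0=z(e)$.
Hence $w_e$ has non-positive imaginary part along the whole tether, and $|\tau_e|\leq\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:motor-holds}]
In the two fixed positions $M(0)$ and $M^\circ$ both numbers $\tau_e$ are $O(1)$.
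Applying Lemma~\ref{lem:twist} to the motion from $M(0)$ to $M(4n)$ shows that $\tau_e=2\pi n+O(1)$ whenever the motor shows $n$.
Now apply Lemmas~\ref{lem:driver}, \ref{lem:follower} and~\ref{lem:twist} to the given isotopy.
Throughout $\Lambda_i$ and for both choices of $e$ we obtain
\[
  \tau_e=\theta_f+O(1)=\theta_d+O(1)=j_i\pi/2+O(1).
\]
The bounds do not depend on $n$, on $i$ or on the isotopy.
If $b$ is low then one of the $\tau_e$ is $O(1)$, which gives (1).
If the motor finally shows $n'$ then $\tau_e=2\pi n'+O(1)$ at the end, which gives (2).
\end{proof}

\chapter{The Word Problem}\label{ch:word}

In~\S\ref{sec:assemble} we assign a diagram to every configuration of a counter graph.
In~\S\ref{sec:simulate} we show that isotopy of these diagrams is the relation $\sim$, and in~\S\ref{sec:undecidable} we draw the consequences.

\section{The Diagram of a Configuration}\label{sec:assemble}

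The estimates of Proposition~\ref{prop:motor-holds} are not exact.
We absorb the error by letting one unit of a counter correspond to many turns of a motor.
From now on $K$ is a positive integer as in that proposition.

\begin{construction}
Let $\Gamma$ be a counter graph.
Replace each edge with label $v$ by a path of at least three edges.
Give each new edge a \defn{step} in $\{(0,0),(\pm1,0),(0,\pm1)\}$, so that the steps along the path add up to $4Kv$ and the first and last steps are zero.
An edge traversed backwards has the opposite step.
The result is a graph $\Gamma'$ without loops or multiple edges.
Each vertex $q$ of $\Gamma'$ has a \defn{phase} $\phi(q)\in(\Z/4)^2$, which is zero at the vertices of $\Gamma$ and changes along each edge by its step.

Take a frame with one storey for each vertex $q$ of $\Gamma'$, containing a slider $x_q$.
Add one more storey containing two motors side by side, on the same four layers, and write $b_1,b_2$ for their sliders $b$.
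Form the interlock for the following clauses.
\begin{enumerate}
\item[(C1)] Some $x_q$ is high.
\item[(C2)] For distinct non-adjacent $q,q'$: $x_q$ is low or $x_{q'}$ is low.
\item[(C3)] For each $q$ and $i\in\{1,2\}$: $x_q$ is low or motor $i$ satisfies $P_{\phi(q)_i}$.
\item[(C4)] For each vertex $q$ of $\Gamma$ that tests $i$: $x_q$ is low or $b_i$ is low.
\end{enumerate}
Let $(q,n)$ be a configuration of $\Gamma$.
In the diagram $\Delta(q,n)$ the slider $x_q$ is high and all other $x_{q'}$ are low, at heights fixed once and for all.
Motor $i$ is in position $M^\circ$ if $q$ tests $i$, and in position $M(4Kn_i)$ otherwise.
All clauses then hold, and the interlock has its standard drawing.
\end{construction}

\begin{observation}\label{obs:computad}
All the diagrams $\Delta(q,n)$ have the same wires, the same vertices and the same boundary.
We displace wires slightly to put the pictures in general position, with a fixed order of the wires at each vertex.
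The diagrams are then labelled in one finite computad $\Sigma_\Gamma$.
It has a single object and a single generating $1$-cell $\ell$, which labels all sheets.
It has a generating $2$-cell $\ell^k\Rightarrow\ell^k$ for each wire on $k$ layers, where $k=0$ in the front room.
Finally it has a generating $3$-cell for each vertex, from the composite of the wires arriving from below to the composite of the wires leaving above.
\end{observation}

\section{Isotopies and Computations}\label{sec:simulate}

\begin{thm}\label{thm:simulate}
Two configurations of a counter graph satisfy $(q,n)\sim(q',n')$ if and only if the diagrams $\Delta(q,n)$ and $\Delta(q',n')$ are isotopic.
\end{thm}

\begin{proof}
The two directions are Lemma~\ref{lem:forward} and Lemma~\ref{lem:backward} below.
\end{proof}

\begin{lemma}\label{lem:forward}
If $(q,n)\sim(q',n')$ then $\Delta(q,n)$ and $\Delta(q',n')$ are isotopic.
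\end{lemma}

\begin{proof}
It suffices to treat one edge of $\Gamma$, and we follow the corresponding path in $\Gamma'$.
The motors and the interlock share only sliders and posts.
By Lemmas~\ref{lem:interlock-moves} and~\ref{lem:motor-moves} we may therefore move the motors and the sliders $x_r$ in any way that keeps the clauses true.
For adjacent vertices $r$ and $r'$, a \defn{handover} raises $x_{r'}$ until it is high and then lowers $x_r$ until it is low.
It respects (C1) and (C2).
It respects (C3) and (C4) provided that the motors meet the requirements of both $r$ and $r'$.

The first edge of the path has step zero, so we can perform its handover at once.
We then return any motor in position $M^\circ$ to $M(0)$.
For an inner edge with step zero we perform just the handover.
For an edge with step $\pm1$ in coordinate $i$, motor $i$ is in a position $M(j)$ with $j\equiv\phi(r)_i$ modulo $4$.
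We move it to $M(j\pm\frac12)$, where both $P_j$ and $P_{j\pm1}$ hold, perform the handover, and move it on to $M(j\pm1)$.

On reaching the last edge, motor $i$ is in position $M(4Kn'_i)$.
If $q'$ tests $i$ then $n'_i=0$, and we move the motor to $M^\circ$.
The last handover then leads to $\Delta(q',n')$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $\Delta(q,n)$ and $\Delta(q',n')$ are isotopic then $(q,n)\sim(q',n')$.
\end{lemma}

\begin{proof}
Fix an isotopy.
By Lemma~\ref{lem:interlock-holds} all clauses hold at all times, and no slider is both high and low.
By (C1) the open sets of times at which the various $x_r$ are high cover the time interval.
So there is a subdivision into closed intervals $\Lambda_0,\dots,\Lambda_m$, and there are vertices $r_0,\dots,r_m$ of $\Gamma'$, such that $x_{r_k}$ is high throughout $\Lambda_k$.
Necessarily $r_0=q$ and $r_m=q'$.
By (C2), applied at the common endpoint of two intervals, consecutive vertices are equal or adjacent.

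Define $j_0=4Kn\in\Z^2$, and obtain $j_{k+1}$ from $j_k$ by adding the step from $r_k$ to $r_{k+1}$.
Then $j_k\equiv\phi(r_k)$ modulo $4$.
By (C3), the $i$th coordinates of the $j_k$ form a schedule for motor $i$, which initially shows $Kn_i$.

Consider the indices $k$ for which $r_k$ is a vertex of $\Gamma$.
Between two consecutive such indices the walk either traverses one subdivided edge or returns the way it came.
So $j_k=4Kn^{(k)}$ with $n^{(k)}\in\Z^2$, and consecutive pairs $(r_k,n^{(k)})$ are equal or differ by an edge of $\Gamma$.
If $r_k$ tests $i$ then $b_i$ is low during $\Lambda_k$ by (C4).
Proposition~\ref{prop:motor-holds}(1) gives $|4Kn^{(k)}_i|<K$, and hence $n^{(k)}_i=0$.
All of these pairs are therefore configurations, and $(q,n)\sim(q',n^{(m)})$.
Finally motor $i$ ends by showing $Kn'_i$.
Proposition~\ref{prop:motor-holds}(2) gives $|4Kn^{(m)}_i-4Kn'_i|<K$, so that $n^{(m)}=n'$.
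\end{proof}

\section{Undecidability}\label{sec:undecidable}

\begin{thm}\label{thm:main}
There is a finite computad $\Sigma$ with one object and one generating $1$-cell, and there are $3$-cells $A$, $T$, $B$, $E$ of the free Gray category $F\Sigma$, such that
\[
  \{\,N\geq0\mid A\circ T^N\circ B=E\,\}
\]
is not recursive.
The cell $T$ is a composite of interchangers and their inverses.
In particular the word problem for $F\Sigma$ and the isotopy problem for $3$-dimensional manifold diagrams labelled in $\Sigma$ are undecidable.
\end{thm}

\begin{proof}
Let $\Gamma$ be the counter graph of Proposition~\ref{prop:halting} and let $\Sigma=\Sigma_\Gamma$.
The diagrams $\Delta(q_{\mathrm{in}},(N,0))$ differ from each other only by $KN$ full twists in the cables of the first motor.
We can confine these twists to a thin range of heights that contains no vertex and no other crossing.
Let $B$ and $A$ be the $3$-cells represented by the parts of the diagram below and above this range, and let $T$ be represented by $K$ full twists within it.
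Then $\Delta(q_{\mathrm{in}},(N,0))$ represents $A\circ T^N\circ B$.
Let $E$ be represented by $\Delta(q_{\mathrm{halt}},(1,0))$.

By~\ref{para:calculus} we have $A\circ T^N\circ B=E$ if and only if the two diagrams are isotopic.
By Theorem~\ref{thm:simulate} this happens if and only if $(q_{\mathrm{in}},(N,0))\sim(q_{\mathrm{halt}},(1,0))$.
The set of such $N$ is not recursive.
\end{proof}

\begin{cor}
No computable function of the lengths of two sequences representing the same $3$-cell of $F\Sigma$ bounds the number of moves needed to pass from one to the other.
\end{cor}

\begin{proof}
Only finitely many moves apply to a given sequence, so such a bound would decide the word problem by exhaustive search.
\end{proof}

\begin{cor}
There are distinct parallel $3$-cells of $F\Sigma$ that have the same image under every Gray functor to a Gray category with finitely many cells.
\end{cor}

\begin{proof}
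Equality in $F\Sigma$ is recursively enumerable, by searching through moves.
Finite Gray categories together with an interpretation of $\Sigma$ can also be enumerated.
If they separated all distinct $3$-cells, inequality would be recursively enumerable as well, contradicting Theorem~\ref{thm:main}.
\end{proof}

\begin{proposition}
For a fixed counter graph, all the diagrams $\Delta(q,n)$ are ambient isotopic as stratified subsets of the box, relative to its boundary.
\end{proposition}

\begin{proof}
An ambient isotopy need not keep wires progressive, so it can put one additional S-shaped bend into a wire of each cord.
The cord of a clause with $m$ statements can then zigzag in all $m$ of its storeys, and no longer restricts the sliders.
We turn the motors and move the sliders from their positions in $\Delta(q,n)$ to those in $\Delta(q',n')$.
All clauses hold there, so we can remove the additional bends again.
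\end{proof}

\begin{remark}
Together with the algorithm of~\cite{DVplanar}, Theorem~\ref{thm:main} shows that three is the least dimension in which isotopy of manifold diagrams is undecidable.
Our diagrams use sheets in an essential way, through the left-to-right order in Lemmas~\ref{lem:interlock-holds} and~\ref{lem:driver}.
The special case without sheets is the word problem for free braided monoidal categories, and we do not settle it here.
\end{remark}

\end{document}
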